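\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theoremI}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\trd}{trd}
\DeclareMathOperator{\nrd}{nrd}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\HH}{\mathbb H}
\newcommand{\Af}{\A_{\mathrm f}}
\newcommand{\G}{\mathbf G}
\newcommand{\OO}{\mathcal O}
\newcommand{\oo}{\mathfrak o}
\newcommand{\PP}{\mathfrak P}
\newcommand{\Hu}{\mathscr H}
\newcommand{\Ic}{\mathscr I}
\newcommand{\D}{\mathscr D}
\newcommand{\Ram}{\mathcal R}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}

\begin{document}

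\title{Hermitian lattices and minimal covolume in $\Sp(n,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Emery and Kim that identifies, for every $n>1$, the uniform and the nonuniform lattice of least covolume in $\Sp(n,1)$. The proof uses no Bruhat--Tits theory, Galois cohomology, analytic discriminant bounds or machine computation. It also describes the minimal nonuniform lattice for $n$ odd explicitly over the Hurwitz integers.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem}
Fix $n>1$ and put $N=n+1$. For a real number $a<0$, consider on the right quaternionic vector space $\HH^N$ the hermitian form
\[
h_a(x,y)=a\,\overline{x_0}y_0+\overline{x_1}y_1+\dots+\overline{x_n}y_n .
\]
Its isometry group is $\Sp(n,1)$. The covolume of a lattice $\Gamma\subset\Sp(n,1)$ is a fixed positive multiple of its Euler--Poincar\'e characteristic $\chi(\Gamma)$. Emery and Kim \cite{EK} found the lattices that minimize $\chi$, in both the nonuniform and the uniform case. Theorems \ref{thm:even}--\ref{thm:unif} below are theirs, apart from the explicit description of $\Gamma_n^1$. The aim of this note is to give a simpler proof.

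We write $\U(L)$ for the stabilizer of a module $L$ in the ambient unitary group.

\subsection{The nonuniform case}
Let $\Hu=\Z[\bi,\bj,\frac12(1+\bi+\bj+\bi\bj)]$ be the Hurwitz order, and let $\PP$ be its two-sided ideal $(1+\bi)\Hu$. In $(\HH^N,h_{-1})$ take $L^0=\Hu^N$ and, for $n$ odd,
\[
L^1=\{x\in\Hu^N \mid x_0\equiv x_1,\ x_2\equiv x_3,\ \dots,\ x_{n-1}\equiv x_n \bmod \PP\}.
\]
For $s=0,1$ let $\Gamma^s_n$ be the group generated by $\U(L^s)$ and the scalar matrix $\frac{1+\bi}{\sqrt2}I$. Let $B_m$ denote the Bernoulli numbers.

\begin{theoremI}\label{thm:even}
Let $n$ be even. Every nonuniform lattice $\Gamma\subset\Sp(n,1)$ satisfies
\[
\chi(\Gamma)\ \ge\ \chi(\Gamma_n^0)=\frac N2\prod_{j=1}^N\frac{2^j+(-1)^j}{4j}\,|B_{2j}|,
\]
with equality exactly for the conjugates of the nonuniform lattice $\Gamma^0_n$.
\end{theoremI}

\begin{theoremI}\label{thm:odd}
Let $n>1$ be odd. Every nonuniform lattice $\Gamma\subset\Sp(n,1)$ satisfies
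\[
\chi(\Gamma)\ \ge\ \chi(\Gamma_n^1)=\frac N2\prod_{j=1}^N\frac{2^{2j}-1}{4j}\,|B_{2j}|\ \prod_{j=1}^{N/2}\frac1{2^{4j}-1},
\]
with equality exactly for the conjugates of $\Gamma^1_n$. This lattice is commensurable with $\Gamma_n^0$.
\end{theoremI}

In \cite{EK} the lattice $\Gamma^1_n$ is constructed from parahoric subgroups, and a concrete description is left open. The module $L^1$ is not new: it is the sum of a hyperbolic cell and copies of the Hurwitz form of $E_8$, as in the work of Allcock and Basak on reflection groups \cite{All,Bas}.

\subsection{The uniform case}
Let $k_0=\Q(\sqrt5)$, and let $\Ic\subset\HH$ be the icosian ring, a maximal order of $\bigl(\frac{-1,-1}{k_0}\bigr)$. Put $\Delta_n=\U(\Ic^N)$, for the form $h_a$ with $a=\frac{1-\sqrt5}2$.

\begin{theoremI}\label{thm:unif}
Let $n>1$. Every uniform lattice $\Gamma\subset\Sp(n,1)$ satisfies
\[
\chi(\Gamma)\ \ge\ \chi(\Delta_n)=N\prod_{j=1}^N\frac{\zeta_{k_0}(1-2j)}4,
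\]
with equality exactly for the conjugates of the uniform lattice $\Delta_n$.
\end{theoremI}

\subsection{The method and earlier work}
The proof in \cite{EK} follows Prasad \cite{Pra}, Borel--Prasad \cite{BP} and Belolipetsky--Emery \cite{BE}; so does the recent treatment of the split symplectic group in \cite{DHK}. We keep the general plan of these papers, which is to combine a volume formula, an index bound and a discriminant bound. We simplify it in three ways.

\begin{enumerate}
\item We do not classify maximal lattices or parahoric subgroups. An arbitrary lattice is compared with the stabilizer of a hermitian module, and local volumes are compared by counting isotropic subspaces.
\item The index is read off from multipliers of similitudes. This gives one inequality valid for all lattices (Proposition \ref{prop:main}). Uniqueness follows from its case of equality and strong approximation, with no count of conjugacy classes.
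\item The class number is bounded by Minkowski's theorem, at the cost of a factor $\zeta_k(2)$ that cancels against the volume formula. Only $n=2$ then requires a numerical estimate, and this is done by hand. Odlyzko's bounds are not needed.
\end{enumerate}

No result of \cite{EK} is used. Apart from textbook algebra and number theory, we rely on the standard facts (A)--(D) of Sect.~\ref{sec:admissible} and on the least discriminants of totally real cubic and quartic fields. All of these also underlie \cite{EK}.

The individual tools are classical. The vertex lattices of Sect.~\ref{sec:local} are the usual model for the vertices of the building, and their classification is contained in \cite{Jac}. Local indices are computed by counting isotropic subspaces in \cite{Yu}, for instance. Lemma \ref{lem:mult} is a concrete form of the cohomological index bound in \cite[Sect.~6]{EK}, in the spirit of Borel \cite{Bor}. Proposition \ref{prop:vol} is the indefinite version of Shimura's mass formula \cite{Shi}; see also \cite{HI} and \cite[Sect.~5]{EK}. We derive it by the induction on spheres of Siegel and Weil.

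\subsection{Outline}
Sect.~\ref{sec:arith} sets up the arithmetic description of lattices and bounds the index. Sect.~\ref{sec:local} contains the local arguments, and Sect.~\ref{sec:vol} the volume formula. Minimality is proved in Sect.~\ref{sec:min} and uniqueness in Sect.~\ref{sec:unique}.

\section{Arithmetic subgroups in $\Sp(n,1)$}\label{sec:arith}

\subsection{Admissible spaces}\label{sec:admissible}
Let $k\subset\R$ be a totally real field, with degree $d$, ring of integers $\oo$, discriminant $\D_k$ and class number $h_k$. For a finite place $v$ let $q_v$ be the order of the residue field. Let $D$ be a totally definite quaternion algebra over $k$, and let $\OO$ be any maximal order of $D$. The set $\Ram$ of finite places where $D$ ramifies determines $D$, and $\#\Ram\equiv d \bmod 2$.

A hermitian right $D$-space $(V,h)$ of dimension $N$ is \emph{admissible} if it has signature $(n,1)$ at the inclusion $k\subset\R$ and is positive definite at the other real places. Its unitary group $\G$ is a $k$-form of $\Sp_{2N}$, with $\G(\R)\cong\Sp(n,1)$.

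The choice of this isomorphism does not affect conjugacy classes, because all automorphisms of $\Sp(n,1)$ are inner. Indeed, in type C an automorphism is conjugation by a similitude, and its multiplier is positive since $n\ne1$.

We use the following facts.

\begin{itemize}
\item[(A)] \emph{Arithmeticity} \cite{Cor,GS,Tits}. Up to conjugacy, the lattices of $\Sp(n,1)$ are the subgroups commensurable with some $\U(L)$, where $L$ is an $\OO$-lattice in an admissible space. By Godement's criterion such a lattice is nonuniform exactly when $h$ is isotropic, that is, when $k=\Q$.
\item[(B)] \emph{Hasse principle} \cite[Ch.~10, \S1]{Sch}. Admissible spaces over the same $D$ are isometric. At a finite place, nondegenerate hermitian spaces of equal dimension are isometric.
\item[(C)] \emph{Approximation and Tamagawa number.} The group $\G(k)$ is dense in $\G(\Af)$ \cite[Theorem 7.12]{PR}, and $\G(k)\backslash\G(\A)$ has Tamagawa volume $1$ \cite[Ch.~IV]{Weil}.
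\item[(D)] \emph{Proportionality} \cite{Har}, \cite[\S3]{Ser}. Give $\Sp(n,1)$ and the compact group $\Sp(N)$ the measures induced by one invariant volume form on their common complexification. Then $\chi(\Gamma)=N\vol(\Gamma\backslash\Sp(n,1))/\vol(\Sp(N))$, where $N$ arises as $\chi(\HH P^n)$.
\end{itemize}

\subsection{The multiplier}
Let $k^+$ be the group of totally positive elements of $k$. Let $\sigma_k$ be the number of classes in $k^+/(k^\times)^2$ whose valuation is even at every finite place. To such a class $a$ attach the ideal class of the square root of $a\oo$. The kernel of this map is represented by totally positive units. There are $2^d$ units modulo squares and $-1\notin k^+$, so
\begin{equation}\label{eq:sigma}
\sigma_k\le 2^{d-1}h_k .
\end{equation}
For $k=\Q$ and $k=k_0$ the class number is $1$ and there are units of all signatures. In these two fields $\sigma_k=1$, and every ideal has a totally positive generator.

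\begin{lemma}\label{lem:mult}
Let $\Gamma\subset\G(\R)$ be commensurable with some $\U(L)$, and put $\Lambda=\Gamma\cap\G(k)$.
\begin{enumerate}
\item Each $\gamma\in\Gamma$ can be written $tg$, where $t\in\R^\times$ and $g$ is a similitude of $(V,h)$ with multiplier $t^{-2}\in k^+$.
\item The subgroup $\Lambda$ is normal and $[\Gamma:\Lambda]\le2^{\#S}\sigma_k$, where $S$ is the finite set of finite places at which some of these multipliers has odd valuation.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $\Gamma$ has a normal subgroup of finite index inside $\G(k)$. By Borel's density theorem this subgroup is Zariski dense, so its $k$-span is the whole central simple algebra $\End_D(V)$. Hence conjugation by $\gamma$ preserves $\End_D(V)$. By the Skolem--Noether theorem, $\gamma=tg$ with $t\in\R^\times$ and $g\in\End_D(V)^\times$. Now $h(gx,gy)=t^{-2}h(x,y)$ shows that $t^{-2}\in k$. It is positive at the other real places because $h$ is definite there.

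The number $t$ is unique up to $k^\times$. So $\gamma\mapsto t^{-2}$ is a homomorphism $\Gamma\to k^+/(k^\times)^2$, and its kernel is $\Lambda$. In its image, the classes with even valuation on $S$ form a subgroup of index at most $2^{\#S}$ and of order at most $\sigma_k$.
\end{proof}

\section{Stabilizers of local hermitian lattices}\label{sec:local}

\subsection{Vertex lattices}
Fix a finite place $v$, with uniformizer $\pi$, and write $q=q_v$. The maps $\trd\colon\OO_v\to\oo_v$ and $\nrd\colon\OO_v^\times\to\oo_v^\times$ are onto. For this and the other facts on quaternion orders that we use, see \cite{Vig}.

If $v\in\Ram$, then $\OO_v$ has a uniformizer $\Pi$ with $\overline\Pi=-\Pi$ and $\Pi^2=\pi$, and its residue field is $\F=\F_{q^2}$. The involution and conjugation by $\Pi$ both induce the nontrivial automorphism of $\F/\F_q$.

If $v\notin\Ram$, identify $\OO_v$ with $M_2(\oo_v)$. Then $V_v=W\oplus W$ with $\dim W=2N$, and
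\[
h\bigl((x_1,x_2),(y_1,y_2)\bigr)=
\begin{pmatrix}-b(x_2,y_1)&-b(x_2,y_2)\\ b(x_1,y_1)&b(x_1,y_2)\end{pmatrix}
\]
for a symplectic form $b$ on $W$. The $\OO_v$-lattices are the sums $L\oplus L$, where $L\subset W$ is an $\oo_v$-lattice, and duals and similitudes correspond. In this section we therefore read $(W,b,\oo_v)$ for $(V_v,h,\OO_v)$ when $v\notin\Ram$, and put $\Pi=\pi$ and $\F=\F_q$.

Let $L^\#=\{x\mid h(x,L)\subset\OO_v\}$. Call $L$ a \emph{vertex lattice} if
\[
L^\#\Pi\subset L\subset L^\#.
\]
Then $\Pi h \bmod\Pi$ is a symplectic form on the $\F$-space $L^\#/L$. (For $v\in\Ram$ it is alternating because $h(x,x)\in k_v\cap\Pi^{-1}\OO_v=\oo_v$.) We write $\dim L^\#/L=2r$ and call $r$ the \emph{type} of $L$. We have $r\le N$ if $v\notin\Ram$, and $r\le N/2$ if $v\in\Ram$. Type $0$ means self-dual, and self-dual lattices exist by (B).

\begin{lemma}\label{lem:vertex}
The following hold in every dimension.
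\begin{enumerate}
\item A group of isometries that preserves a lattice preserves a vertex lattice.
\item Vertex lattices of the same rank and type are isometric.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose $L$ maximal among the invariant lattices with $L\subset L^\#$. Let $\ell\ge0$ be least with $L^\#\Pi^\ell\subset L$. If $\ell\ge2$, then $L+L^\#\Pi^{\ell-1}$ is a larger invariant lattice on which $h$ is integral. So $\ell\le1$.

(2) For $v\notin\Ram$ this is the theory of elementary divisors of alternating forms. Let $v\in\Ram$. If $L\ne L^\#\Pi$, then $h\bmod\Pi$ is a nonzero hermitian form over $\F_{q^2}$. So some $x\in L$ has $h(x,x)$ a unit. We rescale $x$ to get $h(x,x)=1$, and split off $x\OO_v$.

If $L=L^\#\Pi$, choose $x,y\in L$ with $h(x,y)=\Pi$. Both $h(x,x)$ and $h(y,y)$ lie in $\pi\oo_v$. By Hensel's lemma and the surjectivity of the trace,
\[
h(x+y\Pi\alpha,\,x+y\Pi\alpha)=h(x,x)+\pi\trd\alpha-\pi h(y,y)\nrd\alpha
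\]
vanishes for some $\alpha\in\OO_v$. After rescaling $y$ by a unit we may thus take $x$ isotropic. Adding a suitable $x\Pi\alpha$ to $y$ makes $y$ isotropic too, and the plane they span splits off. By induction $L$ is an orthogonal sum of lines $(1)$ and of $r$ planes $\bigl(\begin{smallmatrix}0&\Pi\\-\Pi&0\end{smallmatrix}\bigr)$.
\end{proof}

\subsection{Local volumes}
Let $\mu_v$ be the Haar measure on $\G(k_v)$ that gives volume $1$ to the stabilizer of a self-dual lattice. Put $\rho_r=\mu_v(\U(L))^{-1}$ for a vertex lattice $L$ of type $r$. Thus $\rho_0=1$.

\begin{lemma}\label{lem:rho}
\begin{enumerate}
\item If $v\notin\Ram$, then $\rho_N=1$, and $\rho_r>2$ for $0<r<N$.
\item If $v\in\Ram$, then $\rho_r>1$ for $0<r<N/2$. For $N$ even,
\[
\rho_{N/2}=\prod_{i=1}^{N/2}\frac{q^{2i-1}+1}{q^{2i}+1}<1 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L_0$ be self-dual. Under $L\mapsto L^\#\Pi/L_0\Pi$, the vertex lattices of type $r$ inside $L_0$ correspond to the totally isotropic $r$-dimensional subspaces of $L_0/L_0\Pi$. Let $I_r$ be their number. The self-dual lattices containing a given $L$ of type $r$ correspond to the Lagrangians of $L^\#/L$. Their number is $J_r=\prod_{i=1}^r(|\F|^i+1)$.

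By Lemma \ref{lem:vertex}(2), the set $\{u\in\G(k_v)\mid uL\subset L_0\}$ consists of $I_r$ cosets of $\U(L)$, and also of $J_r$ cosets of $\U(L_0)$. Since $\G(k_v)$ is unimodular, $\rho_r=I_r/J_r$.

If $v\notin\Ram$, the space $L_0/L_0\Pi$ is symplectic of dimension $2N$ over $\F_q$. The standard count of isotropic subspaces gives
\[
I_r=\prod_{i=1}^r\frac{q^{2(N-r+i)}-1}{q^i-1},\qquad
\rho_r=\prod_{i=1}^r\frac{q^{2(N-r+i)}-1}{q^{2i}-1}.
\]
Each factor of $\rho_r$ equals $1$ if $r=N$, and exceeds $q^2$ if $r<N$.

If $v\in\Ram$, the space is hermitian of dimension $N$ over $\F_{q^2}$. With $m=N-2r$ we get
\[
I_r=\frac{\prod_{l=m+1}^{N}(q^l-(-1)^l)}{\prod_{i=1}^r(q^{2i}-1)},\qquad
\rho_r=\prod_{i=1}^r\frac{(q^{m+2i-1}+(-1)^m)(q^{m+2i}-(-1)^m)}{q^{4i}-1}.
\]
For $m=0$ this is the stated value. For $m\ge1$ the $i$-th numerator is at least $(q^{2i}-1)(q^{2i+1}-1)$, which exceeds $q^{4i}-1$.
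\end{proof}

The next lemma will compensate for the factor $2$ that a split place of $S$ contributes to the index in Lemma \ref{lem:mult}.

\begin{lemma}\label{lem:odd}
Let $v\notin\Ram$, let $L$ be a vertex lattice, and let $g$ be a similitude whose multiplier has odd valuation. Then $\mu_v(\U(L)\cap\U(gL))<\frac12$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:rho} we may assume that $L$ has type $0$ or $N$. Then $\U(L)\cong\Sp_{2N}(\oo_v)$ has volume $1$ and is transitive on the nonzero vectors of $L/\pi L$. Scalars have multipliers of even valuation, so $gL$ is not a multiple of $L$. Hence some multiple of $gL$ lies in $L$ and has a proper nonzero image in $L/\pi L$. The $\U(L)$-translates of this image cover $L/\pi L$. A vector space is not a union of two proper subspaces, so the stabilizer of $gL$ in $\U(L)$ has index at least $3$.
\end{proof}

\section{Volumes}\label{sec:vol}

\subsection{The volume formula}
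Put $c_j=(2j-1)!/(2\pi)^{2j}$ and
\begin{equation}\label{eq:Z}
Z_j(k)=\D_k^{2j-1/2}\,c_j^{\,d}\,\zeta_k(2j)=2^{-d}|\zeta_k(1-2j)| ,
\end{equation}
where the second equality is the functional equation. Let $e_0(q)=\prod_{j=1}^N(q^j+(-1)^j)$.

\begin{prop}\label{prop:vol}
For every compact open subgroup $K=\prod_vK_v$ of $\G(\Af)$,
\[
\chi(\G(k)\cap K)=N\prod_{j=1}^NZ_j(k)\prod_{v\in\Ram}e_0(q_v)\prod_v\mu_v(K_v)^{-1}.
\]
\end{prop}

\begin{proof}
By (C), the quotient of $\G(k\otimes_\Q\R)$ by $\G(k)\cap K$ has Tamagawa volume $\vol(K)^{-1}$. Both sides of the formula are thus inversely proportional to $\vol(K)$, and we may assume that each $K_v$ is the stabilizer of a self-dual lattice.

Let $\G_j$ be the unitary group of the form $\sum\overline{x_l}y_l$ on $D^j$, and put
\[
C_j=\G_j(k\otimes_\Q\R)\times\prod_v\U(\OO_v^j)\subset\G_j(\A).
\]
An isometry over $\overline k$ identifies $\G$ with $\G_N$, uniquely up to an inner automorphism. So an invariant volume form on $\G_N$ defined over $k$ yields one on $\G$. By (B), the two groups with their measures are isomorphic at every place other than $k\subset\R$. At that place we apply (D), and obtain
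\[
\chi(\G(k)\cap K)=N/\vol(C_N)
\]
for the Tamagawa measure on $\G_N(\A)$.

The quotient $\G_j/\G_{j-1}$ is the sphere $Q(x)=\sum\nrd x_l=1$ in $D^j$, with invariant volume form $dx/dQ$. The group $C_j$ is transitive on the points of this sphere that are integral at all finite places. Indeed, a unit vector of $\OO_v^j$ has a self-dual orthogonal complement, and Lemma \ref{lem:vertex}(2) applies. Hence $\vol(C_j)=\beta_j\vol(C_{j-1})$, where $\beta_j$ is the Tamagawa volume of this set of points.

We compute $\beta_j$ with Lebesgue measure at the real places, giving $\OO_v$ and $\oo_v$ volume $1$. The covolume of $\oo$ in $\R^d$ is $\D_k^{1/2}$, and that of $\OO$ in $\HH^d$ is $4^{-d}\D_k^2\prod_{v\in\Ram}q_v$. Therefore
\[
\beta_j^{-1}=\D_k^{-1/2}\Bigl(4^{-d}\D_k^2\prod_{v\in\Ram}q_v\Bigr)^{j}\prod_{\text{all }v}\delta_v^{-1},
\]
where $\delta_v$ is the local density of $Q=1$.

At a real place the ball $Q\le t$ has volume $(\pi t)^{2j}/(2j)!$, so $\delta_v=\pi^{2j}/(2j-1)!$. At a finite place the derivative of $Q$ at $x$ in the direction $x\alpha$ is $\trd\alpha$, so the sphere has smooth reduction. Thus $\delta_v$ is $q_v^{1-4j}$ times the number of points of the reduction. For $v\notin\Ram$ the form $Q$ is hyperbolic, and $\delta_v=1-q_v^{-2j}$. For $v\in\Ram$ its reduction factors through the sum of $j$ norms from $\F_{q_v^2}$, and $\delta_v=1-(-q_v)^{-j}$. Multiplying, we find
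\[
\beta_j^{-1}=Z_j(k)\prod_{v\in\Ram}(q_v^j+(-1)^j).\qedhere
\]
\end{proof}

For $v\in\Ram$, Lemma \ref{lem:rho} shows that $\rho_r$ is least for exactly one type $r_*$. It is $r_*=0$ for $n$ even and $r_*=N/2$ for $n$ odd. We put
\begin{equation}\label{eq:e}
e(q)=e_0(q)\rho_{r_*}=
\begin{cases}
\prod_{j=1}^N(q^j+(-1)^j)& \text{for $n$ even},\\[2pt]
\prod_{i=1}^{N/2}(q^{4i-2}-1)& \text{for $n$ odd}.
\end{cases}
\end{equation}
This function is strictly increasing for $q\ge2$, and $e(2)>2$.

\subsection{The covolumes of $\Gamma^s_n$ and $\Delta_n$}\label{sec:examples}
For the icosians, $\Ram=\emptyset$. The number $\frac{1-\sqrt5}2$ is a unit with positive conjugate, so the space is admissible and $\Ic^N$ is self-dual. Hence $\Delta_n$ is a uniform lattice, and
\begin{equation}\label{eq:Delta}
\chi(\Delta_n)=N\prod_{j=1}^NZ_j(k_0).
\end{equation}

For the Hurwitz order, $k=\Q$ and $\Ram=\{2\}$. The lattice $L^0$ is self-dual, and $L^1$ agrees with it at the odd primes. The quotient $L^1/L^0\PP$ is a totally isotropic subspace of dimension $N/2$ in $\F_4^N$, so $L^1$ has type $N/2$ at $2$.

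Conjugation by $1+\bi$ preserves $\Hu$ and $\PP$, so $(1+\bi)L^s=L^s(1+\bi)=L^s\PP$. This lattice has the same stabilizer as $L^s$. Thus $\frac{1+\bi}{\sqrt2}I$ normalizes $\U(L^s)$. It is not in $\U(L^s)$, but its square $\bi I$ is, so $[\Gamma^s_n:\U(L^s)]=2$. In particular the groups $\Gamma^s_n$ are commensurable nonuniform lattices. For $s\equiv n\bmod 2$ we get
\begin{equation}\label{eq:Gamma}
\chi(\Gamma^s_n)=N\,\frac{e(2)}2\prod_{j=1}^NZ_j(\Q).
\end{equation}
Since $Z_j(\Q)=|B_{2j}|/4j$ and $\zeta_{k_0}(1-2j)>0$, equations \eqref{eq:Delta} and \eqref{eq:Gamma} are the values stated in Theorems \ref{thm:even}--\ref{thm:unif}.

\section{The minimality of $\chi(\Gamma^s_n)$ and $\chi(\Delta_n)$}\label{sec:min}

\subsection{A bound for all lattices}

\begin{prop}\label{prop:main}
Let $\Gamma$ and $\Lambda$ be as in Lemma \ref{lem:mult}. Then
\begin{equation}\label{eq:main}
\chi(\Gamma)\ \ge\ \frac N{\sigma_k}\prod_{j=1}^NZ_j(k)\prod_{v\in\Ram}\frac{e(q_v)}2 .
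\end{equation}
If equality holds, then $\Lambda=\U(L)$ for an $\OO$-lattice $L$ such that $L_v$ is a vertex lattice of type $r_*$ for $v\in\Ram$, and of type $0$ or $N$ for $v\notin\Ram$.
\end{prop}

\begin{proof}
The group $\Lambda$ preserves some $\OO$-lattice $L$, and almost all $L_v$ are self-dual. Changing the others by Lemma \ref{lem:vertex}(1), we may assume that every $L_v$ is a vertex lattice.

For $v\in S\smallsetminus\Ram$, choose $tg\in\Gamma$ such that the multiplier of $g$ has odd valuation at $v$. As $g$ normalizes $\Lambda$, the lattice $gL_v$ is $\Lambda$-invariant. Put $K_v=\U(L_v)\cap\U(gL_v)$. At all other places put $K_v=\U(L_v)$. Then $\Lambda\subset\G(k)\cap K$, so Lemma \ref{lem:mult} and Proposition \ref{prop:vol} give
\[
\chi(\Gamma)\ge\frac N{\sigma_k}\prod_{j=1}^NZ_j(k)
\prod_{v\in\Ram}\frac{e_0(q_v)}{2\mu_v(K_v)}
\prod_{v\in S\smallsetminus\Ram}\frac1{2\mu_v(K_v)}
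\prod_{v\notin S\cup\Ram}\frac1{\mu_v(K_v)} .
\]
The factor at $v\in\Ram$ is at least $e(q_v)/2$, with equality only for type $r_*$. The factor at $v\in S\smallsetminus\Ram$ exceeds $1$, by Lemma \ref{lem:odd}. Every other local factor is at least $1$ by Lemma \ref{lem:rho}, with equality only for types $0$ and $N$. This proves \eqref{eq:main}. Equality forces $S\subset\Ram$, the stated types, and $\Lambda=\G(k)\cap K=\U(L)$.
\end{proof}

\subsection{The field of definition}

\begin{lemma}\label{lem:field}
If $k$ is neither $\Q$ nor $k_0$, then $\sigma_k^{-1}\prod_{j=1}^NZ_j(k)>\prod_{j=1}^NZ_j(k_0)$.
\end{lemma}

\begin{proof}
Put $m_d=d^d/d!$ and $M=\D_k^{1/2}/m_d$. Note that $m_{d+1}/m_d=(1+1/d)^d\ge9/4$ for $d\ge2$. By Minkowski's theorem every ideal class contains an integral ideal of norm at most $M$. Hence
\[
M\ge1\qquad\text{and}\qquad h_k\le M^2\zeta_k(2).
\]
For $d=2,3,4$ we have $\D_k\ge8,49,725$ respectively (these minima are classical; see \cite[Table 3]{Voi}). So $M\ge\sqrt2$ in these degrees.

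\emph{The first three factors.} The known values $\frac1{30},\frac1{60},\frac{67}{630}$ of $\zeta_{k_0}$ at $-1,-3,-5$ give
\[
Z_1(k_0)Z_2(k_0)Z_3(k_0)=67/72576000<10^{-6}.
\]
On the other hand $c_1c_2c_3/2>360/40^6>8\cdot10^{-8}$. By \eqref{eq:sigma} and \eqref{eq:Z},
\[
\frac{Z_1(k)Z_2(k)Z_3(k)}{\sigma_k}>
\frac{(Mm_d)^{21}(c_1c_2c_3)^d\,\zeta_k(2)}{2^{d-1}M^2\,\zeta_k(2)}>M^{19}f(d),
\]
where $f(d)=2m_d^{21}(8\cdot10^{-8})^d$. The function $f$ increases for $d\ge2$, because $(9/4)^{21}>11^7>1.9\cdot10^7$. If $d\le4$, then
\[
M^{19}f(d)>2^9f(2)=2^{37}\cdot10^{-16}>10^{-6}.
\]
If $d\ge5$, we use $m_5>26$ and $26^7>8\cdot10^9$ to get
\[
M^{19}f(d)\ge f(5)>2\cdot(5\cdot10^{29})\cdot2^{15}\cdot10^{-40}>10^{-6}.
\]

\emph{The remaining factors.} Let $j\ge4$. The sequence $c_j$ increases from $j=3$ on, so $c_j>c_3>1/600$. Also $\zeta_{k_0}(2j)<\zeta(2)^2<3$. Therefore
\[
\frac{Z_j(k)}{Z_j(k_0)}>\frac13\Bigl(\frac{\D_k}5\Bigr)^{7}600^{\,2-d}.
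\]
For $d=2$ this exceeds $1$, as $\D_k\ge8$. For $d\ge3$ we have $\D_k\ge m_d^2\ge4\cdot5^{d-2}$, so $\D_k/5\ge4^{d-2}$, and it remains to note that $4^7>3\cdot600$.
\end{proof}

\subsection{Proof of the inequalities}\label{sec:concl}
By (A), Proposition \ref{prop:main} applies to every lattice $\Gamma\subset\Sp(n,1)$. Recall that each factor $e(q_v)/2$ exceeds $1$ and increases strictly with $q_v$.

If $\Gamma$ is nonuniform, then $k=\Q$, $\sigma_k=1$ and $\#\Ram$ is odd. So the right side of \eqref{eq:main} is least exactly for $\Ram=\{2\}$, where it equals \eqref{eq:Gamma}.

If $\Gamma$ is uniform, then $k\ne\Q$. By Lemma \ref{lem:field}, the right side of \eqref{eq:main} is least exactly for $k=k_0$ and $\Ram=\emptyset$, where it equals \eqref{eq:Delta}.

This proves the inequalities in Theorems \ref{thm:even}--\ref{thm:unif}.

\section{Proof of the uniqueness}\label{sec:unique}

Let $\Gamma^*$ be the minimal lattice named in one of the three theorems. Let $L^*\subset(V^*,h^*)$ be the hermitian lattice that defines it. Suppose that $\Gamma$ also attains the minimum in that theorem.

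By Sect.~\ref{sec:concl}, the group $\Gamma$ has the same $k$ and $\Ram$ as $\Gamma^*$, hence the same algebra $D$, and equality holds in \eqref{eq:main}. Take $\OO=\Hu$ or $\OO=\Ic$ accordingly. Then $\Gamma$ normalizes $\Lambda=\U(L)$, with $L$ as in Proposition \ref{prop:main}.

Let $a$ be a totally positive generator of the product of the primes $v\notin\Ram$ at which $L$ has type $N$. Replace $h$ by $a^{-1}h$. This changes neither $\G$ nor admissibility. It makes $L$ self-dual at those primes and leaves the other types unchanged. By (B) we may now assume that $(V,h)=(V^*,h^*)$.

The lattices $L$ and $L^*$ have the same type at every finite place, and they coincide at almost all places. By Lemma \ref{lem:vertex}(2), the open set
\[
\{u\in\G(\Af)\mid u_vL_v=L^*_v\ \text{ for all } v\}
\]
is nonempty. By (C) it contains some $u\in\G(k)$, and then $uL=L^*$.

Thus $u\Gamma u^{-1}$ and $\Gamma^*$ both lie in the normalizer of $\U(L^*)$ in $\Sp(n,1)$. This normalizer is discrete by Borel's density theorem, so it is a lattice commensurable with both groups. Since their covolume is minimal, both are equal to it. Hence $u\Gamma u^{-1}=\Gamma^*$, which completes the proof of Theorems \ref{thm:even}--\ref{thm:unif}. \qed

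\end{document}
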